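\documentclass[10pt,a4paper]{article}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent\refstepcounter{PAR}{\bf\thePAR}\hspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Uncomputable critical couplings and undecidability\\
in the spectral analysis of few-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
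We consider two electrons and one impurity site in a periodic Hubbard model on $\Z^3$ with rational hopping coefficients of finite range. We prove that the value of the repulsion at which the second electron ceases to be bound can be any positive lower semicomputable number, for example Chaitin's constant, and that no other finite value occurs. The existence of a bound state is also undecidable on $\Z^2$. For four bodies on $\Z$ with pair forces of finite range, asymptotic completeness and the absence of singular continuous spectrum are undecidable.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

We first explain the problem, then state our results and compare them with earlier work. The notions from computability theory that we need are collected in Section \ref{s:pre}.

\PAR {\bf The limits of a general theory}

Damak and Georgescu \cite{DG} study many-body Hamiltonians whose configuration spaces are locally compact abelian groups and whose kinetic energies are essentially arbitrary. In this generality they express the essential spectrum in terms of the spectra of the subsystems. If the kinetic energy is a Laplacian they obtain much more: the thresholds are the eigenvalues of the subsystems, the Mourre estimate holds outside them, and there is no singular continuous spectrum.

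Two questions remain. The first is whether a given system or subsystem is bound, since its eigenvalues are the input of these formulas. The second is what becomes of the finer theory when the kinetic energy is not quadratic. This is the problem of dispersive systems, singled out in \cite{DG}; see \cite{De,Ge} for partial results and \cite{DeG} for the quadratic case.

We shall prove that neither question has a general effective answer. We work in the most elementary part of the framework of \cite{DG}: the group is a lattice, there are at most four bodies, and the Hamiltonian is bounded, of finite range, and specified by finitely many rational numbers.

\PAR {\bf Two electrons and one impurity}

\begin{definition}
An \emph{impurity model} on $\Z^d$ is a pair of operators
\[
h_0\quad\text{and}\quad h=h_0-v\,|\delta_s\rangle\langle\delta_s|
\]
on $\ell^2(\Lambda)$, where $\Lambda=\Z^d\times F$ and $F$ is a finite set of orbitals. Here $h_0$ is a symmetric $\Z^d$-periodic matrix of finite range with rational entries, $s\in\Lambda$, and $v>0$ is rational. We require that the impurity bind one electron: $E_1\equiv\min\Sp(h)<E_0\equiv\min\Sp(h_0)$.
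\end{definition}

Let $\Delta:\ell^2(\Lambda^2)\to\ell^2(\Lambda)$ be the restriction to the diagonal. The Hubbard Hamiltonian of two electrons of opposite spins with on-site repulsion $U\geq0$ is
\begin{equation}\label{eq:H}
H(U)=h\otimes1+1\otimes h+U\Delta^*\Delta .
\end{equation}
This is the lattice version of the negative hydrogen ion; see \cite{ZBK} for the case of the chain. It is a three-body Hamiltonian in which one body has infinite mass.

The bottom of the essential spectrum of $H(U)$ is $\Sigma=E_0+E_1$. Indeed, $h$ has exactly one eigenvector $\phi$ below $E_0$, so $H(U)\geq\Sigma$ as a form on the orthogonal of $\phi\otimes\phi$. On the other hand, if $u_n$ is a singular sequence for $h$ at $E_0$, then $\phi\otimes u_n$ is one for $H(U)$ at $\Sigma$.

We say that \emph{$H(U)$ binds} if it has spectrum below $\Sigma$, that is, if its ground state energy is a discrete eigenvalue. This energy is a continuous nondecreasing function of $U$, and $H(0)$ binds. So there is a \emph{critical repulsion} $U_c\in\,]0,\infty]$ such that $H(U)$ binds if and only if $U<U_c$.

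A real number is \emph{lower semicomputable} if it is the limit of a nondecreasing sequence of rationals produced by an algorithm. Such a number need not be computable. The best known example is Chaitin's halting probability $\Omega$ \cite{Ch}. Our main result determines all the finite critical repulsions.

\begin{theorem}\label{th:main}
Let $d\geq3$. A real number $\alpha>0$ is the critical repulsion of an impurity model on $\Z^d$ if and only if it is lower semicomputable.
\end{theorem}

\begin{corollary}\label{co:omega}
There is an impurity model on $\Z^3$ with $U_c=\Omega$. For this one model, no algorithm decides for which rational $U$ the operator $H(U)$ binds. If ZFC is consistent, there is $\delta>0$ such that for every rational $U\in\,]U_c,U_c+\delta[$ the inequality $H(U)\geq\Sigma$ is true but not provable in ZFC.
\end{corollary}

When the model is part of the input, even the order of magnitude of $U_c$ cannot be found.

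\begin{theorem}\label{th:gap}
Let $d\geq2$ and $R\geq1$. No algorithm distinguishes the impurity models on $\Z^d$ with $U_c\leq1$ from those with $U_c>R$. If $d\geq3$, this remains true among the models for which $h_0$ has purely absolutely continuous spectrum.
\end{theorem}

\PAR\label{ss:four} {\bf Singular continuous spectrum and asymptotic completeness}

Now consider three particles on $\Z$, with positions $y,x_1,x_2$, and a fourth body fixed at the origin. The first particle has finitely many internal states. The other two have no kinetic energy and move only by recoil. On $\ell^2(\Z^3;\mathbb C^n)$ we take
\begin{equation}\label{eq:four}
H=K+I_0+I_1+I_2 ,
\end{equation}
where all terms are symmetric matrices of finite range with integer entries. The operators $K$ and $I_0$ act on the first particle, $K$ is translation invariant, and $I_0$ vanishes for large $|y|$. For $i=1,2$ the operator $I_i$ acts on the first particle and on $x_i$, commutes with their joint translations, and vanishes for large $|y-x_i|$.

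\begin{theorem}\label{th:four}
Each of the following properties of the operators \eqref{eq:four} is undecidable:
\begin{enumerate}
\item[\rm(a)] $H$ has no singular continuous spectrum;
\item[\rm(b)] the wave operators $W^\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itK}$ exist and their ranges are equal to the absolutely continuous subspace of $H$.
\end{enumerate}
Property {\rm(b)} remains undecidable among the operators which satisfy {\rm(a)}.
\end{theorem}

The operators \eqref{eq:H} and \eqref{eq:four} belong to the graded algebras $\mathscr C_X\otimes K(E)$ of \cite{DG}, with $X=\Z^{2d}$ or $\Z^3$, a finite semilattice of subgroups, and $E$ finite dimensional.

\PAR {\bf Comments and earlier work}

Cubitt, P\'erez-Garc\'{\i}a and Wolf \cite{CPW} proved that the existence of a spectral gap is undecidable for spin systems; see also \cite{BCW}, the early paper \cite{Ll}, and the review \cite{PCG}. The closest result to Theorem \ref{th:main} is due to Purcell, Li and Cubitt \cite{PLC}. They construct a spin system with a single phase transition, located at $\Omega$ or at any lower semicomputable point of $]0,1[$. They ask whether uncomputable numbers appear in other physical contexts.

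The constructions of \cite{CPW,BCW,PLC} concern the thermodynamic limit, and they use the infinitely many spins as the tape of a Turing machine. In Theorem \ref{th:main} there are two particles, the interaction is the usual Hubbard term, and the parameter is its coupling constant. The form of the theorem is inspired by the description of the entropies of shifts of finite type due to Hochman and Meyerovitch \cite{HM}.

Several ideas in the proofs are borrowed. Counter machines \cite{Mi} were used by Gamarnik \cite{Ga} to prove undecidability for random walks in an orthant. The representation of a computation by a wave function on its history goes back to Feynman \cite{Fe}. That an on-site repulsion imposes linear constraints on the states of a flat band is the principle of flat band ferromagnetism \cite{Ta}, and it was used for computational purposes, with a growing number of particles, in \cite{CGW}. Theorem \ref{th:four} relies on a theorem of Kari and Ollinger \cite{KO}, on a reversible encoding of counters of the kind introduced by Morita \cite{Mo}, and on known facts about sparse potentials \cite{SS,Re}.

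The mechanism behind Theorem \ref{th:main} is as follows. The position of the outer electron is the content of the counters. The exponential tail of the inner electron lives on the faces of an orthant and tells the outer one which counters vanish. If a computation halts, the outer electron can spread over its history at no cost and so reduce the double occupancy near the impurity. We arrange that these gains can be made in arbitrarily small portions. The machine, which knows its own Hamiltonian by the recursion theorem, then chooses the inputs on which it halts so as to steer $U_c$ to the prescribed value.

We stress the limits of these results. The unit cells are very large, the coefficients are finely tuned, and the bottom of the spectrum of $h_0$ is degenerate: it is a flat band, or, in the last assertion of Theorem \ref{th:gap}, a band minimal on a hypersurface. We prove nothing about nondegenerate band edges, and we do not settle asymptotic completeness for particular dispersive models such as relativistic particles.

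\section{Preliminaries on computability and counter machines}\label{s:pre}

In Sections \ref{s:pre}--\ref{s:main} all matrices are real, so we use real Hilbert spaces except when taking Fourier transforms. We set $\N=\{0,1,\dots\}$ and $|x|=\sum_i|x_i|$. We denote by $e_i$ the unit vectors of $\Z^d$ and by $S_i$ the shifts $(S_iu)(x)=u(x-e_i)$.

\PAR\label{ss:comp}
A real number, or a vector of an $\ell^2$ space, is \emph{computable} if an algorithm approximates it to any given accuracy by rational numbers, or by finitely supported rational vectors. An operator $T$ is computable if a bound for its norm is given and the columns of $T$ and $T^*$ are computable by a single algorithm.

This class is stable under sums, products, adjoints and tensor products. By polynomial approximation it is stable under computable continuous functions of self-adjoint operators. In particular one may invert an operator for which a positive lower bound is known. Thus, if $B$, $J$, $u$ are computable and $B\geq c$, $J^*J\geq c$ with a known $c>0$, then the number
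\begin{equation}\label{eq:min}
\min_p\ip{u+Jp}{B(u+Jp)}=\ip{u}{Bu}-\ip{J^*Bu}{(J^*BJ)^{-1}J^*Bu}
\end{equation}
is computable. All these statements are uniform: programs for the data yield a program for the result.

Let $W_0,W_1,\dots$ be the standard list of the recursively enumerable subsets of $\N$. We use Kleene's recursion theorem in the following form \cite[Ch.~11]{Ro}: \emph{if an algorithm with parameter $n$ enumerates a set $A^{(n)}\subset\N$, then $A^{(n)}=W_n$ for some $n$.}

\PAR
For $x\in\N^d$ let $Z(x)=\{i\mid x_i=0\}$. A \emph{machine with $d$ counters} has a finite set of states $Q$, an initial state $q_0$, and a set of instructions $(q,Z)\mapsto(q',e)$, at most one for each $q\in Q$ and $Z\subset\{1,\dots,d\}$. Here $e$ is $0$ or some $\pm e_i$, and $e\neq-e_i$ if $i\in Z$.

The set of configurations is $\mathcal C=Q\times\N^d$. On the set $\mathcal D$ of those $(q,x)$ for which $(q,Z(x))$ has an instruction, we put $f(q,x)=(q',x+e)$. The other configurations are \emph{final}. We say that $c$ \emph{halts} if some iterate $f^m(c)$ is final.

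By Minsky's theorem \cite[Ch.~14]{Mi}, any register machine is simulated by two counters, the first of which holds $2^{r_1}3^{r_2}5^{r_3}\cdots$ when the registers hold $r_1,r_2,r_3,\dots$. In particular, for $d\geq2$ it is undecidable whether $(q_0,0)$ halts.

\begin{lemma}\label{lm:minsky}
Let $d\geq3$. From $n$ one can compute a machine $\mathcal M_n$ with $d$ counters such that $c_j=(q_0,je_1)$ halts if and only if $j\in W_n$, and such that different $j\in W_n$ lead to different final configurations.
\end{lemma}
\begin{proof}
Take a register machine which keeps its input $j$ in its first register and halts exactly when $j\in W_n$. With three counters one passes from $(j,0,0)$ to $(2^j,0,0)$ by repeated doubling. Then run Minsky's simulation. The final value of the first counter determines $j$.
\end{proof}

\PAR\label{ss:res}
We now express halting in linear terms. Let $\nu=(2d+1)|Q|$, and define $C$ on $\ell^2(\mathcal C)$ by $C\psi=\psi\circ f$ on $\mathcal D$ and $C\psi=0$ elsewhere. A configuration has at most $\nu$ preimages, so $\|C\|\leq\sqrt\nu$ and $\nu-C$ is invertible. Let $w(q,x)=2^{-|x|}$. To $\psi\in\ell^2(\mathcal C)$ we associate
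\begin{equation}\label{eq:rho}
y=(\nu-C)\psi\qquad\text{and}\qquad \rho=(wy)|_{\mathcal D}.
\end{equation}
For $c\in\mathcal C$ we define a linear form on $\ell^2(\mathcal D)$ by
\[
\ell_c(\rho)=\sum_{m\geq0:\ f^m(c)\in\mathcal D}\nu^{-m-1}\,\frac{w(c)}{w(f^m(c))}\,\rho(f^m(c)).
\]
The quotient of the weights is at most $2^m$. Hence $\|\ell_c\|\leq(\nu-2)^{-1}\leq1$, and $\ell_c$ is computable uniformly in $c$, whether $c$ halts or not. The Neumann series for $(\nu-C)^{-1}$ gives
\begin{equation}\label{eq:neu}
w(c)\psi(c)=\ell_c(\rho)+
\begin{cases}
w(c)\,\nu^{-m-1}\,y(f^m(c))&\text{if $f^m(c)$ is final},\\
0&\text{if $c$ does not halt}.
\end{cases}
\end{equation}
So $\psi(c)$ is determined by $\rho$ exactly when $c$ does not halt.

\section{Impurity models associated to systems of constraints}\label{s:model}

\PAR
A \emph{weight} is a function $a(x)=\prod_ia^{(i)}(x_i)$ on $\Z^d$ in which each factor is either $\delta_0$ or $n\mapsto t^n1_{n\geq n_0}$, with $t\in\{\frac12,\frac14\}$ and $n_0\in\{0,1\}$. For each weight we have
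\begin{equation}\label{eq:DT}
Da=T\delta_0,\qquad \|D^{-1}\|\leq2^d,\qquad\|T\|\leq1,
\end{equation}
where $D=\prod(1-tS_i)$ and $T=\prod(tS_i)^{n_0}$, the products being taken over the factors of the second kind.

\begin{definition}
A \emph{system of constraints} consists of a finite set $Q'$ with a distinguished element $*$, and of pairs $(a_r,L_r)$, $1\leq r\leq N$. Here $a_r$ is a weight and $L_r:\ell^2(Q'\times\Z^d)\to\ell^2(\Z^d)$ is a translation invariant rational matrix of finite range. The \emph{output} of $\psi=(\psi_q)_{q\in Q'}$ is the number $\omega=\psi_*(0)$.
\end{definition}

A machine with $Q\subset Q'$ gives one constraint for each instruction $(q,Z)\mapsto(q',e)$, namely
\begin{equation}\label{eq:mach}
a(x)=2^{-|x|}\,1_{\{x\in\N^d,\ Z(x)=Z\}},\qquad (L\psi)(x)=\nu\psi_q(x)-\psi_{q'}(x+e).
\end{equation}
Taken together, the functions $aL\psi$ form the vector $\rho$ associated by \eqref{eq:rho} to the restriction of $\psi$ to $\mathcal C$.

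The next proposition turns the binding problem into a least squares problem. The reduction is exact, which is essential for Theorem \ref{th:main}. We fix
\[
\gamma=1/250,\qquad \mathcal E=\R^3\oplus\ell^2(\Z^d)^N .
\]

\begin{proposition}\label{pr:model}
From a system of constraints and an integer $M\geq2$ one can compute an impurity model with the following properties. There are numbers $\theta\in[4\gamma,9\gamma]$ and $\varepsilon\in[0,1/M]$, and positive operators $B_U$ on $\mathcal E$ for $U>0$, such that:
\begin{enumerate}
\item[\rm(i)] $H(U)$ binds if and only if $\Phi(U)\equiv\inf_\psi\ip{V(\psi)}{B_UV(\psi)}<\theta$, where
\begin{equation}\label{eq:V}
V(\psi)=\Big(1+\omega,\ \frac{1-\omega}{M},\ \varepsilon,\ \big(\sqrt2\,a_rL_r\psi\big)_{1\leq r\leq N}\Big);
\end{equation}
\item[\rm(ii)] $1/3\leq B_U\leq U$ if $U\geq1$;
\item[\rm(iii)] if $U<U'$ then $B_U\leq(1-\delta)B_{U'}$ for some $\delta>0$;
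\item[\rm(iv)] $\theta$, $\varepsilon$, and $B_U$ for rational $U$, are computable uniformly in the data.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the orbitals.} Let $F$ be the disjoint union of $Q'$, of two orbitals $g$ and $o$, of the orbitals $r+$ and $r-$ for $1\leq r\leq N$, and of a set $F_1$ with $M^2$ elements. For $\xi\in\ell^2(\Lambda)$ we denote by $\xi'$ its restriction to the orbitals in $Q'$, and we write
\[
\xi_{r\pm}=p_r\pm m_r,\qquad \xi_o=p_0+m_0,\qquad
\xi_i=\frac{p_0-m_0}{M}+\zeta_i\quad(i\in F_1),\qquad\sum_{i\in F_1}\zeta_i=0 .
\]
This is a rational change of variables in each cell, and
\[
\|\xi\|^2=\|\xi'\|^2+\|\xi_g\|^2+2\sum_{r=0}^N\big(\|p_r\|^2+\|m_r\|^2\big)+\|\zeta\|^2 .
\]
Let $P$ be the orthogonal projection which keeps the variables $\xi_g,p_0,\dots,p_N$ and sets the others to zero. Let $\Pi$ be the multiplication by the characteristic function of $F\setminus Q'$.

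\emph{Step 2: the one-body operator.} Let $\kappa\in\,]0,1]$ be rational, and let $D_r,T_r$ be associated to $a_r$ by \eqref{eq:DT}. Define $k_0$ by
\begin{equation}\label{eq:k}
\begin{split}
\ip{\xi}{k_0\xi}={}&\|\xi_g\|^2+\|\kappa p_0-\xi_g\|^2+\sum_{r=1}^N\|D_rp_r-T_r\xi_g\|^2\\
&+\|m_0-\kappa^2\xi'_*\|^2+\sum_{r=1}^N\|m_r-\kappa L_r\xi'\|^2+\|\zeta\|^2 .
\end{split}
\end{equation}
Let $s=(0,g)$ and $k=k_0-|\delta_s\rangle\langle\delta_s|$. Then $k\geq0$ and $k$ commutes with $P$. Its kernel is $\R\phi\oplus\mathcal B$, where $\mathcal B=\{b(\psi)\mid\psi\in\ell^2(Q'\times\Z^d)\}$ and the nonzero variables of $\phi$ and $b(\psi)$ are, with $r\geq1$,
\begin{align*}
\phi:&\qquad \xi_g=\kappa\delta_0,\qquad p_0=\delta_0,\qquad p_r=\kappa a_r,\\
b(\psi):&\qquad \xi'=\kappa^{-2}\psi,\qquad m_0=\psi_*,\qquad m_r=\kappa^{-1}L_r\psi .
\end{align*}
Note that $P\phi=\phi$ and $P\mathcal B=0$. If $P_{\mathcal B}$ is the orthogonal projection onto $\mathcal B$, then
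\[
\|\phi\|^2=2+\kappa^2\Big(1+2\sum_r\|a_r\|^2\Big),\qquad
\|\Pi P_{\mathcal B}\|^2\leq2\kappa^2\Big(1+\sum_r\|L_r\|^2\Big).
\]
Set $\varepsilon=\kappa^2(1+2\sum_r\|a_r^2\|^2)^{1/2}$. We compute a $\kappa$ so small that
\begin{equation}\label{eq:kappa}
\|\phi\|^2\leq3,\qquad\|\Pi P_{\mathcal B}\|^4\leq\gamma,\qquad\varepsilon\leq1/M .
\end{equation}

The operator $k$ has an explicit gap. Indeed, let $\ip{\xi}{k\xi}\leq1$. After subtracting an element of $\ker k$ we may assume that $\xi'=0$ and $\xi_g(0)=0$. Then \eqref{eq:k} and \eqref{eq:DT} show that $\xi_g$, $\zeta$ and the $m_r$ have norm at most $1$, that $\|p_0\|\leq2/\kappa$, and that $\|p_r\|\leq2^{d+1}$ for $r\geq1$. So we can compute an integer $\mu$ such that $k\geq1/\mu$ on $(\ker k)^\perp$. We put
\[
h_0=2\mu k_0-\gamma P,\qquad h=2\mu k-\gamma P .
\]
Then $h\phi=-\gamma\phi$, $h=0$ on $\mathcal B$, and $h\geq1$ on $(\ker k)^\perp$. The spectrum of the periodic operator $h_0$ is the essential spectrum of $h$. Thus $(h_0,h)$ is an impurity model with $E_0=0$ and $E_1=\Sigma=-\gamma$.

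\emph{Step 3: the two-body problem.} The operator $H(0)-\Sigma$ is equal to $-\gamma$ on $\phi\otimes\phi$, to $0$ on $\mathcal N=\phi\otimes\mathcal B+\mathcal B\otimes\phi$, and to $\gamma$ on $\mathcal B\otimes\mathcal B$. It is at least $1$ on the orthogonal of these three spaces. Let $R_0$ be its inverse on its strictly positive spectral subspace, extended by zero, and let $G=\Delta R_0\Delta^*$. Since $\Delta^*\Pi=(\Pi\otimes\Pi)\Delta^*$, we get from \eqref{eq:kappa}
\begin{equation}\label{eq:G}
0\leq\Pi G\Pi\leq\gamma^{-1}\|\Pi P_{\mathcal B}\|^4+1\leq2 .
\end{equation}

A vector on which the form $H(U)-\Sigma$ is negative is not orthogonal to $\phi\otimes\phi$. Up to a factor it is therefore $\Psi=\phi\otimes\phi+\Psi_0+R_0^{1/2}\Theta$ with $\Psi_0\in\mathcal N$. The vectors $\Delta\Psi_0$ are exactly the pointwise products $\phi\,b(\psi)$. With $u=\phi\,(\phi+b(\psi))$ and $\theta=\gamma\|\phi\|^4$ we have
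\begin{equation}\label{eq:form}
\ip{\Psi}{(H(U)-\Sigma)\Psi}=-\theta+\|\Theta\|^2+U\|u+\Delta R_0^{1/2}\Theta\|^2 .
\end{equation}
The minimum over $\Theta$ is $-\theta+\ip{u}{(U^{-1}+G)^{-1}u}$.

The function $u$ vanishes on the orbitals in $Q'$, and
\[
u_o=(1+\omega)\delta_0,\quad u_i=M^{-2}(1-\omega)\delta_0\ \ (i\in F_1),\quad
u_g=\kappa^2\delta_0,\quad u_{r\pm}=\kappa^2a_r^2\pm a_rL_r\psi .
\]
Hence $u=\iota V(\psi)$ for an isometry $\iota:\mathcal E\to\Pi\ell^2(\Lambda)$, defined as follows. The three basis vectors of $\R^3$ go to $\delta_{(0,o)}$, to $M^{-1}\sum_{i\in F_1}\delta_{(0,i)}$, and to the vector equal to $\kappa^2\delta_0/\varepsilon$ on $g$ and to $\kappa^2a_r^2/\varepsilon$ on $r\pm$. A function $z$ in the $r$-th copy of $\ell^2(\Z^d)$ goes to $\pm z/\sqrt2$ on $r\pm$. This proves (i) with
\[
B_U=\iota^*(U^{-1}+G)^{-1}\iota .
\]

The upper bound in (ii) is clear. The lower bound follows from \eqref{eq:G} and from the inequality $\ip{u}{A^{-1}u}\geq\ip{u}{Au}^{-1}$, valid for unit vectors $u$ and positive invertible $A$. Since $G$ is bounded, $(1-\delta)(U^{-1}+G)\geq U'^{-1}+G$ for small $\delta>0$, which gives (iii). Finally, $R_0$ is a computable continuous function of $H(0)-\Sigma$, because this operator has no spectrum in $]0,\gamma[$. So (iv) follows from \S\ref{ss:comp}.
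\end{proof}

We record a numerical consequence. Let $V=(1+\omega,(1-\omega)/M,\varepsilon,\sqrt2z)\in\mathcal E$. The minimum of $(1+\omega)^2+\frac2{13}\omega^2$ is $\frac2{15}$, so (ii) gives
\begin{equation}\label{eq:num}
\omega^2\leq13\|z\|^2\quad\Longrightarrow\quad\ip{V}{B_1V}\geq\tfrac2{45}>9\gamma\geq\theta .
\end{equation}

\PAR {\bf Proof of Theorem \ref{th:gap}.}
Given a machine with $d$ counters, we apply Proposition \ref{pr:model} to the constraints \eqref{eq:mach}, with $Q'=Q$, $*=q_0$ and $M^2>313R$.

If $(q_0,0)$ does not halt, then $|\omega|\leq\|\rho\|$ for all $\psi$ by \eqref{eq:neu}. So $H(1)$ does not bind by \eqref{eq:num}, and $U_c\leq1$. If $(q_0,0)$ halts, we take $y$ supported by its final configuration. By \eqref{eq:neu} we get a $\psi$ with $\rho=0$ and $\omega=-1$. Then
\begin{equation}\label{eq:halt}
R\,\|V(\psi)\|^2\leq5R/M^2<4\gamma\leq\theta ,
\end{equation}
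so $U_c>R$. This proves the first assertion.

For the second one, we start from such a model on $\Z^{d-1}$. Let $k_1\geq0$ be defined by \eqref{eq:k} with the term $\|\xi_g\|^2$ replaced by $\|\xi'\|^2$, so that $k_1\phi=0$. On $\ell^2(\Lambda)\otimes\ell^2(\Z)$ we set
\[
\tilde h_0=h_0\otimes1+k_1\otimes(2-S_d-S_d^{-1}),
\]
and we put the impurity in the layer $x_d=0$. Then $\tilde\phi=\phi\otimes\delta_0$ is an eigenvector of $\tilde h$ with eigenvalue $-\gamma$. We still have $E_0=0$, as is seen by using functions which vary slowly in $x_d$.

Omitting the positive term containing $k_1$ decouples the layers. Hence the new model does not bind when the old one does not. In the halting case we take $\tilde\phi\otimes(\tilde\phi+b(\psi)\otimes\eta)$ as a trial vector, with $\eta\in\ell^2(\Z)$ and $\eta(0)=1$. The value of the form $\tilde H(R)-\Sigma$ on it is
\[
-\theta+\ip{b(\psi)}{k_1b(\psi)}\,\|(1-S_d)\eta\|^2+R\,\|V(\psi)\|^2 .
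\]
The middle term can be made arbitrarily small, so $U_c>R$ by \eqref{eq:halt}.

It remains to see that $\tilde h_0$ is absolutely continuous. For a periodic matrix of finite range it suffices to exclude a constant eigenvalue of the Bloch matrices. Suppose there is one, and fix the first $d-1$ quasi-momenta $p$. Then $h_0(p)+tk_1(p)$ has an eigenvalue independent of $t$. By first order perturbation theory and $k_1(p)\geq0$, it has an eigenvector in $\ker k_1(p)$. This kernel is spanned by the Fourier transform $\hat\phi(p)$, which is therefore an eigenvector of $h_0(p)$. But $(h_0+\gamma)\phi=2\mu\kappa\delta_s$ is nonzero and lives on the orbital $g$, while $\hat\phi_o(p)=1$. This is a contradiction. \qed

\section{The critical repulsion}\label{s:main}

In this section we prove Theorem \ref{th:main} and its corollary.

\PAR\label{ss:nec}
We begin with the necessity of the condition. By the IMS localization formula, the bottom of the spectrum of $h_0$ or of $h$ differs by at most $c/L^2$ from the lowest eigenvalue of its restrictions to the cubes of side $L$, with an explicit $c$. Up to translation there are only finitely many such restrictions. So $E_0$, $E_1$ and $\Sigma$ are computable.

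Now $H(U)$ binds if and only if $\ip{\Psi}{H(U)\Psi}<\Sigma\|\Psi\|^2$ for some finitely supported rational $\Psi$. Thus, for rational $U$, binding can always be verified by a finite computation. The rationals in $[0,U_c[$ can therefore be enumerated, and $U_c$ is lower semicomputable if it is finite.

\PAR
For the converse, let $d\geq3$ and $n\in\N$. We take the machine $\mathcal M_n$ of Lemma \ref{lm:minsky}, set $Q'=Q\sqcup\{*\}$, and add two constraints to \eqref{eq:mach}. Let $e^{i\varphi}=(3+4i)/5$ and
\[
Y=1-\tfrac3{10}S_1^{-1}+\tfrac1{16}S_1^{-2},\qquad\text{so that}\qquad
Y^{-1}=\sum_{j\geq0}4^{-j}\beta_jS_1^{-j},\qquad\beta_j=\frac{\sin(j+1)\varphi}{\sin\varphi}.
\]
The number $e^{i\varphi}$ is not an algebraic integer, hence not a root of unity. So the sequence $\beta_j$ is dense in $[-\frac54,\frac54]$.

The two new weights are supported by the half-axis $\N e_1$, where they take the values $2^{-j}$ and $4^{-j}$ at $je_1$. The corresponding operators are $\psi\mapsto Y\psi_*-\psi_{q_0}$ and $\psi\mapsto\psi_{q_0}$. Thus the family $(a_rL_r\psi)_r$ is identified with $(\rho,\lambda,\sigma)\in\ell^2(\mathcal D)\oplus\ell^2(\N)\oplus\ell^2(\N)$, where
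\[
\lambda_j=2^{-j}\big((Y\psi_*)(je_1)-\psi(c_j)\big),\qquad\sigma_j=4^{-j}\psi(c_j).
\]
From \eqref{eq:neu} and the formula for $Y^{-1}$ we get
\begin{equation}\label{eq:par}
\sigma_j=2^{-j}\ell_{c_j}(\rho)+t_j,\qquad\omega=\sum_{j\geq0}\beta_j\big(\sigma_j+2^{-j}\lambda_j\big).
\end{equation}
Here $t_j=0$ if $j\notin W_n$. If $j\in W_n$, then $t_j$ is a fixed nonzero multiple of the value of $y$ at the final configuration of $c_j$.

We apply Proposition \ref{pr:model} to this system with $M=30$. The model and all the objects below depend on $n$.

\PAR
Let $A$ be \emph{any} finite subset of $\N$, not necessarily contained in $W_n$. For arbitrary $\rho\in\ell^2(\mathcal D)$, $\lambda\in\ell^2(\N)$, and $t$ supported by $A$, define $\sigma$ and $\omega$ by \eqref{eq:par}. Let $\mathcal V_A\subset\mathcal E$ be the affine space of the resulting vectors
\[
V=\big(1+\omega,\ (1-\omega)/M,\ \varepsilon,\ \sqrt2\,(\rho,\lambda,\sigma)\big).
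\]
The linear part $J_A$ of the map $(\rho,\lambda,t)\mapsto V$ is bounded and computable. Since $\|t\|\leq\|\sigma\|+2\|\rho\|$, we have $J_A^*J_A\geq1/5$. So $\mathcal V_A$ is closed, and for $U\geq1$ we may set
\[
\Phi_A(U)=\min_{V\in\mathcal V_A}\ip{V}{B_UV}.
\]
This is nondecreasing in $U$ and nonincreasing in $A$. By \eqref{eq:min}, \emph{it is computable uniformly in $n$, $A$ and rational $U\geq1$}.

\begin{lemma}\label{lm:inf}
For $U\geq1$ we have $\Phi(U)=\inf\{\Phi_A(U)\mid A\subset W_n,\ A\text{ finite}\}$.
\end{lemma}
\begin{proof}
Since $V(\psi)$ is continuous in $\psi$, we may restrict the infimum defining $\Phi$ to finitely supported $\psi$. On final configurations $y=\nu\psi$, and those of the $c_j$ are distinct. So only finitely many $t_j$ are nonzero, and $V(\psi)\in\mathcal V_A$ for a finite $A\subset W_n$.

Conversely, let $A\subset W_n$ be finite, let $t$ be supported by $A$, and let $\rho,\lambda$ be finitely supported. Put $y=\rho/w$ on $\mathcal D$. At the final configuration of $c_j$, $j\in A$, give $y$ the value which produces $t_j$, and put $y=0$ at the other final configurations. Let $\psi=(\nu-C)^{-1}y$ on $\mathcal C$, extended by zero to $Q\times\Z^d$. Let $\psi_*=Y^{-1}z$, where $z(je_1)=2^j\lambda_j+\psi(c_j)$ for $j\in\N$ and $z=0$ elsewhere. Then $\psi$ is square summable and $V(\psi)$ has the prescribed parameters $(\rho,\lambda,t)$. Such vectors are dense in $\mathcal V_A$.
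\end{proof}

The next lemma is a discrete intermediate value theorem for $A\mapsto\Phi_A(U)$.

\begin{lemma}\label{lm:ivt}
{\rm(a)} $\Phi_\emptyset(1)>\theta$.

{\rm(b)} Let $1\leq U\leq2$ and $\eta>0$. If $A$ is finite and $\Phi_A(U)>\theta$, then there is a finite $A'\supset A$ such that $\theta<\Phi_{A'}(U)<\theta+\eta$.
\end{lemma}
\begin{proof}
If $t=0$, then \eqref{eq:par} gives $|\omega|\leq\frac52(\|\rho\|+\|\lambda\|)$. So (a) follows from \eqref{eq:num}.

To prove (b) we omit $U$ from the notation. Let $A$ be any finite set and $s_A=\sum_{j\in A}\beta_j^2$. If $s_A>0$, the choice $\rho=\lambda=0$ and $t_j=-\beta_j/s_A$ for $j\in A$ gives $\omega=-1$. Therefore
\begin{equation}\label{eq:large}
\Phi_A\leq2\Big(\frac5{900}+\frac2{s_A}\Big),
\end{equation}
which is less than $4\gamma\leq\theta$ when $s_A$ is large.

Next we estimate the effect of adding one element $j\notin A$. We have $\mathcal V_{A\cup\{j\}}=\mathcal V_A+\R u_j$, where
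\[
u_j=\sqrt2\,\epsilon_j+\beta_ju,\qquad u=(1,-1/M,0,0),
\]
and $\epsilon_j$ is the unit vector of the coordinate $\sigma_j$. Let $V_A$ be the minimizer in $\mathcal V_A$ and let $z$ be in the range of $J_A$, so that $\ip{BV_A}{z}=0$. The coordinates of $z$ satisfy $|\sigma_j|\leq\|\rho\|$. Hence, for real $\tau$,
\[
\|z+\tau u_j\|^2\geq2\|\rho\|^2+2(\sigma_j+\tau)^2\geq\tau^2 .
\]
Since $B\geq1/3$, the value of the form $B$ at $V_A+z+\tau u_j$ is at least
\[
\Phi_A+2\tau\ip{BV_A}{u_j}+\tau^2/3\ \geq\ \Phi_A-3\ip{BV_A}{u_j}^2 .
\]
We have $\ip{BV_A}{\epsilon_j}\to0$ as $j\to\infty$. Taking all parameters equal to zero shows that $\Phi_A\leq3$, so $\ip{BV_A}{u}^2\leq\Phi_A\ip{u}{Bu}\leq9$. Thus, for fixed $A$,
\begin{equation}\label{eq:step}
0\leq\Phi_A-\Phi_{A\cup\{j\}}\leq27\beta_j^2+o(1)\qquad\text{as }j\to\infty .
\end{equation}

Choose $0<b<1$ with $27b^2<\eta$. There are infinitely many $j$ with $b/2\leq|\beta_j|\leq b$. By \eqref{eq:step} we can add such indices to $A$ one at a time, each lowering the minimum by less than $\eta$. Each of them raises $s_A$ by at least $b^2/4$, so by \eqref{eq:large} the minimum falls below $\theta$ after finitely many steps. We take for $A'$ the last set for which it is larger than $\theta$.
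\end{proof}

\PAR {\bf Proof of Theorem \ref{th:main}.}
Let $\alpha>0$ be lower semicomputable. Multiplying $h_0$ and $h$ by a positive rational multiplies $U_c$ by the same number, so we may assume $1<\alpha<2$. Let $1=\alpha_0\leq\alpha_1\leq\cdots$ be a computable sequence of rationals with limit $\alpha$.

For each $n$ we construct finite sets $A_0\subset A_1\subset\cdots$ such that
\begin{equation}\label{eq:stage}
\theta<\Phi_{A_m}(\alpha_m)<\theta+2^{-m}.
\end{equation}
The set $A_0$ exists by Lemma \ref{lm:ivt}. If $A_m$ is known, then $\Phi_{A_m}(\alpha_{m+1})>\theta$ by monotonicity, so $A_{m+1}$ exists by the same lemma. The inequalities \eqref{eq:stage} are strict and their terms are computable. So a suitable set is found by testing all finite candidates with increasing accuracy.

This algorithm uses the program of $\mathcal M_n$ but no knowledge of $W_n$. It enumerates a set $A^{(n)}=\bigcup_mA_m$. By the recursion theorem we may fix $n$ such that $A^{(n)}=W_n$. For this $n$, Lemma \ref{lm:inf} gives
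\[
\Phi(U)=\inf_m\Phi_{A_m}(U),\qquad U\geq1 .
\]
Since $\Phi_{A_m}(\alpha)\geq\Phi_{A_m}(\alpha_m)>\theta$, we have $\Phi(\alpha)\geq\theta$, so $H(\alpha)$ does not bind.

Now let $1\leq U<U'<\alpha$. For large $m$ we have $\Phi(U')\leq\Phi_{A_m}(\alpha_m)<\theta+2^{-m}$, hence $\Phi(U')\leq\theta$. By Proposition \ref{pr:model}(iii) we get $\Phi(U)\leq(1-\delta)\theta<\theta$, so $H(U)$ binds. Therefore $U_c=\alpha$. \qed

\PAR {\bf Proof of Corollary \ref{co:omega}.}
The number $\Omega$ is lower semicomputable and not computable \cite{Ch}. An algorithm deciding binding would compute it by bisection.

The set of rationals $U\geq0$ for which ZFC proves $H(U)\geq\Sigma$ is recursively enumerable. If ZFC is consistent, this set is contained in $[\Omega,\infty[$, because binding is verified by a finite computation (\S\ref{ss:nec}). If its infimum were $\Omega$, then $\Omega$ could be approximated effectively from both sides. So the infimum is larger than $\Omega$. \qed

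\section{Continuous spectrum and scattering for four bodies}\label{s:four}

\PAR
In this section machines have two counters. Kari and Ollinger \cite{KO} proved that \emph{it is undecidable whether all configurations of a reversible two-counter machine are periodic}. In that case $f$ is a bijection of $\mathcal C$. Bijectivity is decidable, because the number of preimages of $(q,x)$ depends only on $q$ and on
\[
u(x)=(\min(x_1,2),\min(x_2,2)).
\]
So it is undecidable whether a machine with bijective $f$ has an infinite orbit.

A \emph{circuit} is a finite set of gates and wires. Each gate has ports. A wire joins two ports of different gates, and no port lies on two wires. Some ports may be \emph{marked}. The graph $\Gamma$ of the circuit has the vertices $(p,x)$, where $p$ is a port and $x\in\N^2$, and the following edges:
\begin{enumerate}
\item[(1)] a wire $\{p,p'\}$ joins $(p,x)$ to $(p',x)$;
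\item[(2)] a \emph{shift} gate on counter $i$ has ports $p_-,p_+$ and joins $(p_-,x)$ to $(p_+,x+e_i)$;
\item[(3)] a \emph{switch} gate on counter $i$ has ports $p_*,p_0,p_1$ and joins $(p_*,x)$ to $(p_0,x)$ if $x_i=0$, and to $(p_1,x)$ if $x_i>0$.
\end{enumerate}
Each vertex has degree at most two, so the components of $\Gamma$ are paths or cycles.

\begin{lemma}\label{lm:circ}
From a machine with bijective $f$ one can compute a circuit such that:
\begin{enumerate}
\item[\rm(i)] if all orbits of $f$ are finite, then all components of $\Gamma$ are finite;
\item[\rm(ii)] otherwise, some component is a two-sided infinite path with infinitely many marked vertices in each direction, and in each direction the distances $d_1,d_2,\dots$ between successive marked vertices satisfy $\sup_md_m^{1/m}=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: simulation of $f$.} With a tree of switches one builds a \emph{$Z$-tester}. It has one entry, and one exit for each value of $Z$, and it joins the entry to the exit $Z(x)$ without changing $x$. A \emph{$u$-tester} is built in the same way: a positive counter is lowered, tested again, and raised.

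For each state $q$ take a $Z$-tester $A_q$ and a $u$-tester $B_q$. Wire their entries together and mark the entry of $A_q$. For each instruction $(q,Z)\mapsto(q',e)$, attach to the exit $Z$ of $A_q$ a shift by $e$ (if $e\neq0$), followed by a new $u$-tester. Wire the exit $u$ of this tester to the exit $u$ of $B_{q'}$ if the configurations $(q',x')$ with $u(x')=u$ are produced by this instruction. This condition depends only on $u$. Since $f$ is injective, no exit receives two wires.

The marked vertices correspond to the configurations, and the marked vertex which follows $c$ is $f(c)$. A path cannot turn back inside a tester, so every infinite path contains marked vertices. Thus the infinite components correspond to the infinite orbits.

\emph{Step 2: slowing down.} For $l\geq1$ we define a \emph{divider} $R_l$. Its entry is the port $p_0$ of a switch on counter $2$. From the port $p_*$ of this switch we go through $l$ stages, numbered $0,\dots,l-1$. Stage $r$ enters a switch on counter $1$ through $p_*$; the port $p_0$ of that switch is the exit $r$, and its port $p_1$ leads to a shift lowering counter $1$. After the last stage we raise counter $2$ and return to the port $p_1$ of the first switch.

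The divider joins the entry at $(lm+r,0)$ to the exit $r$ at $(0,m)$, by a path of length at least $lm+r$. All other vertices at the entry and the exits have no edge inside the divider. The divider contains no infinite path, because going round the loop lowers counter $1$ in one direction and counter $2$ in the other.

Given a circuit, we replace each gate on counter $i$ as follows, with $l=2$ if $i=1$ and $l=3$ if $i=2$.
\begin{itemize}
\item A shift is replaced by $R_1$, with entry $p_-$, and $R_l$, with entry $p_+$, wired at their exits $0$.
\item A switch is replaced by three copies of $R_l$, with entries $p_*,p_0,p_1$. The exit $0$ of the copy $p_*$ is wired to the exit $0$ of the copy $p_1$. Its other exits are wired to the corresponding exits of the copy $p_0$.
\end{itemize}
For each $m\geq1$ prime to $6$, the map $x\mapsto(m2^{x_1}3^{x_2},0)$ embeds a subdivision of the old graph into the new one. The components meeting its image differ from the subdivided ones only by finite paths attached at their ends. The remaining components are finite. Indeed, only finitely many vertices at old ports have counters $(0,0)$, and those with nonzero second counter have no gate edge.

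Under these embeddings a vertex with counters $x$ gets counters $x'$ with $|x'|\geq2^{|x|}$, and its gate edge becomes a path of length at least $2^{|x|}$.

We apply this operation twice to the circuit of Step 1. Then (i) holds. The marked vertex $(q,x)$ is now followed by a stretch of length at least $2^{2^{|x|}}$ before the next marked vertex. Among $m$ distinct configurations there is one with $|x|\geq(m/|Q|)^{1/2}-1$. This gives (ii).
\end{proof}

\PAR
We now associate a Hamiltonian \eqref{eq:four} to a circuit. A \emph{track} is a copy of $\frac12\Z$ with its nearest neighbor edges. We take one track $p$ for each port, and one additional track $\tau$ for each switch. The first particle lives on the union of the tracks, which is of the form $\Z\times F$ with $F$ finite. Let $K$ be the adjacency matrix of this union. It is purely absolutely continuous.

The basis vectors of the whole system are labelled by a track, a position $y\in\frac12\Z$, and $x\in\Z^2$. The interactions delete and add edges according to the following rules.

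\emph{The operator $I_0$.} On each port track it deletes the edge $\{-\frac12,0\}$. For each wire $\{p,p'\}$ it joins $(p,0)$ to $(p',0)$. For each switch it deletes the edge $\{\frac12,1\}$ on the tracks $p_*$ and $\tau$, and joins $(p_*,\frac12)$ to $(\tau,1)$. Finally, it contains a potential of height $\epsilon\in\{0,1\}$ at $(p,0)$ for each marked port $p$.

\emph{The operator $I_i$, $i=1,2$.} On all tracks of a gate on counter $i$ it deletes the edge $\{x_i,x_i+\frac12\}$. For a shift it joins $(p_-,x_i,x)$ to $(p_+,x_i+1,x+e_i)$. For a switch it joins $(p_*,x_i,x)$ to $(p_0,x_i,x)$, and $(\tau,x_i,x)$ to $(p_1,x_i,x)$.

These operators have the properties required in \S\ref{ss:four}. No edge is deleted twice, and at each of its endpoints an added edge takes the place of a deleted one. So $H$ is the adjacency matrix of a graph $\tilde\Gamma$ of degree at most two, plus a potential.

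Call $(p,0,x)$ a \emph{port vertex}, and follow $\tilde\Gamma$ from it into its gate, which acts on counter $i$, say. If $x_i\geq0$ and rule (2) or (3) gives an edge whose other end also has $x_i\geq0$, we arrive at the corresponding port vertex, staying in the region $0\leq y\leq x_i+1$. In all other cases we meet no further port vertex:
\begin{itemize}
\item if $x_i<0$, we run to $y=+\infty$;
\item from $p_+$ or $p_1$ with $x_i=0$, we run to $y=-\infty$;
\item from $p_0$ with $x_i>0$, we stop at $(p_*,1,x)$.
\end{itemize}

A path without port vertices uses only finitely many added edges. Hence an infinite end of a component of $\tilde\Gamma$ is of one of two kinds. Either it is \emph{free}, that is, eventually a half-line of a track with $x$ fixed, or it contains infinitely many port vertices. In the second case it crosses no gate on a negative counter. Replacing such a counter by $0$, we obtain an infinite path in $\Gamma$.

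Conversely, a two-sided infinite path in $\Gamma$ gives, by subdivision, a component of $\tilde\Gamma$ which has finitely many vertices for each value of $x$.

\PAR {\bf Proof of Theorem \ref{th:four}.}
We take the circuit of Lemma \ref{lm:circ}. We use Pearson's theorem \cite[Thm.~XI.7]{RS}: if $A,B$ are bounded and self-adjoint and $AJ-JB$ is of trace class, then $e^{itA}Je^{-itB}$ converges strongly on the absolutely continuous subspace of $B$ as $t\to\pm\infty$.

The projection $1_x$ onto a fixed value of $x$ commutes with $K$, and $(H-K)1_x$ has finite rank. So $W^\pm$ always exist.

\emph{Suppose that all orbits of $f$ are finite.} Then all ends of $\tilde\Gamma$ are free. On each component $\mathcal G$, the operator $H$ is a finite matrix or a discrete Schr\"odinger operator on $\N$ or $\Z$ with a finitely supported potential. So (a) holds. Moreover $1_{\mathcal G}$ commutes with $H$ and $(H-K)1_{\mathcal G}$ has finite rank. Hence $e^{itK}e^{-itH}$ converges strongly on the absolutely continuous subspace of $H$, and (b) holds. This is true for both values of $\epsilon$.

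\emph{Suppose that $f$ has an infinite orbit.} Let $\mathcal G\simeq\Z$ be the component of $\tilde\Gamma$ given by Lemma \ref{lm:circ}(ii).

If $\epsilon=0$, then $H$ is a direct sum of adjacency matrices of paths and cycles, so (a) holds. It is absolutely continuous on $\ell^2(\mathcal G)$. Since $1_{\mathcal G}1_x$ has finite rank, $1_{\mathcal G}e^{-itK}\to0$ strongly. Thus $\ell^2(\mathcal G)$ is orthogonal to the ranges of $W^\pm$, and (b) fails.

If $\epsilon=1$, then on $\ell^2(\mathcal G)$ we have a discrete Schr\"odinger operator whose potential takes the values $0$ and $1$ and is not eventually periodic in either direction. By Remling's theorem \cite[Thm.~1.1]{Re}, a potential on a half-line which takes finitely many values and has some absolutely continuous spectrum is eventually periodic. So our operator has no absolutely continuous spectrum. Its spectrum contains $[-2,2]$, because the potential vanishes on arbitrarily long intervals.

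We exclude eigenvalues $E\in\,]-2,2[$ as in \cite{SS}. The powers of the free transfer matrix at $E$ are bounded. So there is $C_E$ such that each nonzero solution $z$ of the eigenvalue equation satisfies $|z(l)|^2+|z(l+1)|^2\geq c\,C_E^{-m}$, for some $c>0$, between the $m$-th marked vertex and the next one. Since $\sum_md_mC_E^{-m}=\infty$, no such solution is square summable. The spectrum of $H$ on $\ell^2(\mathcal G)$ is therefore purely singular continuous in $]-2,2[$, and (a) fails.

An algorithm for (b) applied with $\epsilon=0$, or for (a) applied with $\epsilon=1$, would thus decide whether $f$ has an infinite orbit. \qed

\end{document}
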